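\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,paralist}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\DeclareMathOperator{\Cp}{Cap}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dimh}{\dim_{\rm H}}
\newtheorem{stat}{Statement}[section]
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{corollary}[stat]{Corollary}
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\theoremstyle{definition}
\newtheorem{OP}[stat]{Open Problem}
\numberwithin{equation}{section}
\title[Slow points for curved boundaries]{On the existence of slow points for curved boundaries: A necessary and sufficient condition}
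\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call $t$ a $\varphi$-slow point of a fractional Brownian motion $X$ of index $H$ if $|X(t+h)-X(t)|\le\varphi(h)$ for all small $h>0$, where $\varphi(h)\asymp h^H$. Let $p(r)$ be the probability that $|X|\le\varphi$ throughout $[r,1]$. We show that: (i) A compact set contains a $\varphi$-slow point if and only if it has positive capacity for the kernel $1/p(|t-s|)$; (ii) $\varphi$-slow points exist if and only if $\int_0^1\d r/p(r)<\infty$; and (iii) Near the critical boundary, this test can be written explicitly in terms of the boundary crossing exponent. In particular, the theorem of Bass and Burdzy (1996) on the absence of critical slow points holds for every $H$. The criteria appear to be new even for Brownian motion. They apply also to multiparameter fields, and to the points of slow growth of the nonlinear stochastic heat equation, where they settle two conjectures of Khoshnevisan and Lee.
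\end{abstract}
\maketitle

\section{Introduction}

Let $B$ be a standard one-dimensional Brownian motion and $\varphi$ a positive function on $(0,\infty)$. Is there a time $t$ such that
\begin{equation}\label{Q}
 |B(t+h)-B(t)|\le\varphi(h)\qquad\text{for all sufficiently small $h>0$?}
\end{equation}
When $t$ is prescribed in advance, the answer is given by Kolmogorov's integral test. When $t$ may depend on the path, the question goes back to Paley, Wiener, and Zygmund \cite{PWZ}, who answered it negatively for $\varphi(h)=h^\beta$ with $\beta>\frac12$.

The deciding scale is $\varphi(h)=c\sqrt h$. Dvoretzky \cite{Dvoretzky} showed that there is no such time when $c$ is small, and Kahane \cite{Kahane74} discovered that such times, now called slow points, exist when $c$ is large. Davis \cite{Davis} and Greenwood and Perkins \cite{GP} located the transition at $c=1$, a value that comes from the passage-time theorem of Breiman \cite{Breiman} and Shepp \cite{Shepp67}. Perkins \cite{Perkins} computed the dimension of the slow points, and Davis and Perkins \cite{DP} studied several critical cases. Finally, Bass and Burdzy \cite{BB} proved that there are no slow points when $c=1$. We know of no earlier counterpart of Kolmogorov's test for \eqref{Q}.

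Less is known without the Markov property. Esser and Loosveldt \cite{EL} proved that fractional Brownian motion (fBm) has slow points. Khoshnevisan and Lee \cite{KL1} constructed a boundary crossing exponent for self-similar Gaussian processes. They then used it to find the critical constant and the dimension of the slow points of fBm \cite{KL3}, and of the points of slow growth of the stochastic heat equation \cite{KL2}. Their estimates have logarithmic precision. They leave open the critical case, as well as a gap between the Hausdorff and Minkowski dimensions in the description of the sets that contain slow points; see Conjectures 1.3 and 1.5 of \cite{KL2}.

The aim of this paper is to decide exactly which boundaries admit slow points, and which sets contain them. We treat two settings at once. In each, $X$ is a continuous, centered, $H$-self similar Gaussian field on a set $T\supseteq\R^N$, and $\Gamma\subseteq T$ is a cone.
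\begin{compactenum}
\item[(F)] $T=\R^N$, $H\in(0,1)$, $X(0)=0$, and $\E|X(u)-X(v)|^2=|u-v|^{2H}$. The set $\Gamma\neq\{0\}$ is any closed cone with apex $0$.
\item[(S)] $N=1$, $T=\R\times[0,\infty)$, and $\R$ is identified with $\R\times\{0\}$. Here $X(x,r)=V(r^2,x)$, where $\partial_sV=\partial_x^2V+\dot W$, $V(0,\cdot)=0$, and $\dot W$ is space-time white noise. Thus $H=\frac12$. The cone is $\Gamma=\{0\}\times[0,\infty)$.
\end{compactenum}
Question \eqref{Q} is case (F) with $N=1$, $H=\frac12$, and $\Gamma=[0,\infty)$.

We say that a boundary $\varphi$ is \emph{regular} if there exists $L\ge1$ such that
\[
 L^{-1}r^H\le\varphi(r)\le Lr^H\qquad\forall r>0.
\]
Neither continuity nor monotonicity is required. Write $\Delta_tX(h)=X(t+h)-X(t)$. A point $t\in\R^N$ is \emph{$\varphi$-slow} if $|\Delta_tX(h)|\le\varphi(|h|)$ for all sufficiently small nonzero $h\in\Gamma$. Let $S_\varphi$ denote the closed set of $t\in\R^N$ for which this holds whenever $h\in\Gamma$ and $0<|h|\le1$. Define
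\[
 p(r)=\P\left\{|X(h)|\le\varphi(|h|)\ \ \forall h\in\Gamma,\ r\le|h|\le1\right\}\qquad\forall r>0,
\]
put $p(0)=0$, and let
\[
 \Cp_\varphi(E)=\left[\inf_\mu\iint\frac{\mu(\d s)\,\mu(\d t)}{p(|s-t|)}\right]^{-1},
\]
where $\mu$ ranges over the probability measures on $E$. Our main result is as follows.

\begin{theorem}\label{th:main}
In either setting, let $\varphi$ be regular and $E\subseteq[0,1]^N$ compact.
\begin{compactenum}[\rm (1)]
\item There exists $C=C(X,\Gamma,L)$ such that
\[
 C^{-1}\Cp_\varphi(E)\le\P\{S_\varphi\cap E\ne\varnothing\}\le C\Cp_\varphi(E).
\]
\item If $\Cp_\varphi(E)>0$, then $E$ a.s.\ contains a $\varphi$-slow point. If $\Cp_\varphi(E)=0$, then a.s.\ it contains none.
\item Part (2) holds also for every field $\tilde X$ that a.s.\ satisfies
\[\textstyle
 \sup_{t\in E}|\Delta_t\tilde X(h)-\Delta_tX(h)|=O(|h|^{H+\gamma})\qquad\text{as $h\to0$ in $\Gamma$},
\]
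for some nonrandom $\gamma>0$.
\end{compactenum}
\end{theorem}

When $\varphi(r)=cr^H$, we have $p(r)=r^{\lambda(c)+o(1)}$ as $r\to0$, where $\lambda$ is convex and decreases strictly from $\infty$ to $0$. If $\Gamma$ is a ray, this is Theorem 1.1 and \S3 of \cite{KL1}. For other cones the same proof gives existence, convexity, and $\lambda(\infty)=0$, and the remaining properties follow by comparison with a ray. Define the critical constant $c_*$ by
\[
 \lambda(c_*)=N.
\]

\begin{corollary}\label{cor:main}
\begin{compactenum}[\rm (1)]
\item Suppose that $\varphi$ is regular, or that $\varphi(r)/r^H$ is monotone. Then $\varphi$-slow points exist with probability one or zero, according as
\[
 \int_0^1\frac{r^{N-1}}{p(r)}\,\d r
\]
converges or diverges.
\item Let $\varphi(r)=cr^H$. A compact set contains a $\varphi$-slow point if and only if its Riesz capacity of order $\lambda(c)$ is positive. In particular, a.s.\ there are no $\varphi$-slow points when $c=c_*$.
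\item For every nonempty compact $E\subset\R^N$, and with $\lambda^{-1}(0)=\infty$,
\[
 \inf_{t\in E}\ \limsup_{h\to0,\,h\in\Gamma}\frac{|\Delta_tX(h)|}{|h|^H}=\lambda^{-1}(\dimh E)\qquad\text{a.s.}
\]
\end{compactenum}
\end{corollary}

Part (2) contains the theorem of Bass and Burdzy. Part (3) closes the gap in \cite[Theorem 1.1]{KL3}; its Brownian case goes back to \cite{DP}. The integral test can be made explicit in the window where the transition takes place.

\begin{theorem}\label{th:window}
The function $\lambda$ is differentiable. Suppose that
$\varphi(r)=r^H[c_*+\varepsilon(\log(1/r))]$
is regular, that $\varepsilon(s)\to0$ as $s\to\infty$, and that the total variation of $\varepsilon$ on $[s,\infty)$ is $O(1/s)$. Then $\varphi$-slow points exist if and only if
\[
 \int_0^\infty\exp\left(-|\lambda'(c_*)|\int_0^s\varepsilon(v)\,\d v\right)\d s<\infty.
\]
\end{theorem}

For instance, we will see that \eqref{Q} holds at some time $t$ for
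\begin{equation}\label{BM}
 \varphi(h)=\sqrt h\left(1+\frac{a}{\log(1/h)}\right)
 \quad\text{if and only if}\quad
 a>\sqrt\e\int_0^1\e^{-x^2/2}\,\d x-1\approx0.4107.
\end{equation}

The heart of the matter is the upper bound in Theorem \ref{th:main}(1). Such bounds are usually proved by stopping at a first hit and applying the Markov property. We prove instead that the presence of slow points in two separated sets is, up to a constant, at least as correlated as it would be for percolation on a tree (Proposition \ref{pr:corr}). The events involved are neither convex nor monotone, so the standard correlation inequalities do not give this.

Several ideas are borrowed. The passage from Proposition \ref{pr:corr} to capacity is modeled on Lyons' theorem \cite{Lyons} and its proof by recursion; see Marchal \cite{Marchal}. The summation over the first good scale in Lemma \ref{lem:loc} follows the separation lemmas of Kesten \cite{Kesten} and Lawler \cite{Lawler}. We use Gaussian correlation and log-concavity for boundary crossings as in \cite{KL1}. Criteria of the same shape as ours are known for random coverings, by the work of Shepp \cite{Shepp72} and Kahane \cite{Kahane90} and, in higher dimensions, the recent work of Zhou \cite{Zhou}, which uses positive association.

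We prove Theorem \ref{th:main} and Corollary \ref{cor:main} in \S\ref{sec:proof}, and Theorem \ref{th:window} in \S\ref{sec:window}. In \S\ref{sec:ex} we derive \eqref{BM} and resolve the two conjectures of \cite{KL2}. Conjecture 1.5 is true. Conjecture 1.3 is false as stated, and becomes true if slow points are defined as in \cite{BB}.

\section{Proofs of Theorem \ref{th:main} and Corollary \ref{cor:main}}\label{sec:proof}

We first split $X$ into a local part and a smooth part. Next we estimate boundary crossing probabilities, then we prove the correlation inequality, and finally we deduce the theorem. Unless stated otherwise, implied constants depend only on $(X,\Gamma,L)$. The closed ball in $T$ is denoted by $B(z,\rho)$.

The field $X$ will be built from a white noise $W$. A \emph{symmetric convex event} is a countable intersection of events $\{|W(k)|\le1\}$. A \emph{seminorm} is an a.s.\ finite random variable of the form $\sup_j|W(k_j)|$. Sums of seminorms are seminorms, and they have all exponential moments by Fernique's theorem. We use the following facts; see \cite{Royen} for the first and \cite{Bogachev} for the others.
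\begin{compactenum}
\item[(G1)] $\P(A\cap A')\ge\P(A)\P(A')$ for symmetric convex events $A,A'$. Hence $\E[\1_Af(\zeta)]\le\P(A)\E f(\zeta)$ for every seminorm $\zeta$ and nondecreasing $f\ge0$.
\item[(G2)] Gaussian measures are log-concave. In particular (Anderson's inequality), adding a fixed function or an independent field to a centered Gaussian field cannot increase its probability of lying in a closed symmetric convex set.
\item[(G3)] $\E F(W)=\E[F(W+k)\exp(-W(k)-\frac12\|k\|_2^2)]$ for $F\ge0$. If $F$ is also even, then $\E F(W+k)\ge\exp(-\frac12\|k\|_2^2)\E F(W)$.
\item[(G4)] The support of a centered Gaussian measure on a separable Banach space is the closure of its Cameron--Martin space.
\end{compactenum}
By (G4), the following is strictly positive for every $c>0$:
\[
 q(c)=\P\left\{|X(h)|\le c|h|^H\ \ \forall h\in T,\ \tfrac12\le|h|\le1\right\}.
\]

\subsection{A local decomposition}

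Let $W$ be white noise on $\R^N\times(0,\infty)$, whose points we write as $(x,y)$. For $z\in\R^N$ and $\rho>0$ we define a box $Q(z,\rho)$ and a closed subspace $\cH(z,\rho)$ of $L^2(Q(z,\rho))$.

In case (F), fix a smooth radial function $\psi$, supported in the unit ball, with integral one and with vanishing moments of orders $1,\ldots,2N+3$. A linear combination of dilates of a bump function will do. Let
\[
 g_u(x,y)=K_H\,y^{H-(N+1)/2}\,\psi\left(\frac{u-x}{y}\right).
\]
Then $g_u-g_v\in L^2$ since $0<H<1$, and by scaling we can choose $K_H$ so that $\|g_u-g_v\|_2=|u-v|^H$. Put $Q(z,\rho)=\{|x-z|<3\rho,\ y<\rho\}$ and $\cH(z,\rho)=L^2(Q(z,\rho))$.

In case (S), smoothness and derivatives of functions on $T$ always refer to the variables $(x,s)$, where $s=r^2\ge0$. Let $\cL=\partial_s-\partial_x^2$, let $G$ be the heat kernel, and for $u=(x',s)$ let $g_u(x,y)=G_{s-y}(x'-x)\1_{\{y<s\}}$. Put $Q(z,\rho)=(z-3\rho,z+3\rho)\times[0,5\rho^2)$. Let $\cH(z,\rho)$ be the closure of the set of all $\cL f$, where $f$ is smooth, has compact support in $Q(z,\rho)$, and vanishes at $s=0$. Such an $f$ satisfies $\langle\cL f,g_u\rangle=f(u)$.

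In both cases we may take $X(u)=W(g_u-g_0)$. Let $\Pi_{z,\rho}$ denote restriction to $Q(z,\rho)$ followed by orthogonal projection onto $\cH(z,\rho)$, and define
\[
 Y_{z,\rho}(u)=W(\Pi_{z,\rho}g_u),\qquad Z_{z,\rho}=X-Y_{z,\rho}.
\]
Let $\cF_{z,\rho}$ be the $\sigma$-algebra generated by $W$ on $\cH(z,\rho)^\perp$. It determines the increments of $Z_{z,\rho}$ and is independent of $Y_{z,\rho}$. We omit the indices when $(z,\rho)=(0,1)$. Translation and dilation, parabolic in case (S), carry the objects at $(z,\rho)$ to those at $(0,1)$. They replace $\varphi$ by $\rho^{-H}\varphi(\rho\,\cdot)$, which is regular with the same $L$.

A \emph{test function} is a smooth compactly supported function on $T$ which, in case (S), vanishes at $s=0$. Shifting $W$ by $k\in\cH$ adds the function $\cG k(u)=\langle k,g_u\rangle$ to $Y$. Set $\alpha=H/4$.

\begin{proposition}\label{pr:dec}
\begin{compactenum}[\rm (1)]
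\item $\cH(z',\rho')\subseteq\cH(z,\rho)$ if $|z-z'|\le3(\rho-\rho')$, and the two spaces are orthogonal if $|z-z'|\ge3(\rho+\rho')$.
\item $X$ and $Y$ are locally $\alpha$-H\"older, and $Y(u)=0$ when $|u|\ge4$.
\item $Z$ is smooth in a neighborhood of $B(0,2)$.
\item Every test function $f$ supported in $B(0,2)$ equals $\cG k_f$, where $k_f\in\cH$ is linear in $f$ and $\|k_f\|_{C^{N+1}}\lesssim\|f\|_{C^{2N+3}}$.
\item The smooth $k\in\cH$ for which $\cG k$ is a test function are dense in $\cH$.
\end{compactenum}
\end{proposition}

\begin{proof}
Part (1) and the support property follow from the definitions. So does (5); in case (F), take $k$ compactly supported in the interior of $Q$. On bounded sets we have $\|g_u-g_v\|_2\lesssim|u-v|^{H/2}$; see \cite[\S3]{CBMS} for case (S). Kolmogorov's continuity theorem now gives (2).

Consider case (F). If $|u|\le\frac52$, then $g_u\1_{Q^c}$ vanishes for $y<\frac12$. Its $u$-derivatives of order $j\ge1$ have squared $L^2$-norm at most a constant times $\int_{1/2}^\infty y^{2H-1-2j}\,\d y<\infty$. This proves (3).

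For (4) we use a truncated Calder\'on formula. Let $\psi_y=y^{-N}\psi(\cdot/y)$ and $\Phi(x,y)=(\psi_y*f)(x)$. Let $\tau$ be smooth, equal to one near $0$, and equal to zero on $[\frac12,\infty)$. Define
\[
 k_f(x,y)=-K_H^{-1}y^{-H-(N-1)/2}\left[\tau'(y)\Phi(x,y)+2\tau(y)\partial_y\Phi(x,y)\right].
\]
This function vanishes off $Q$, and $\cG k_f=-\int_0^1\partial_y[\tau(y)\,\psi_y*\psi_y*f]\,\d y=f$. By the moment conditions and Taylor's formula, the derivatives of order $j\le N+1$ of the bracket are $O(y^{2N+2-j}\|f\|_{C^{2N+3}})$. This yields the bound on $k_f$.

In case (S), part (4) holds with $k_f=\cL f$. To prove (3), let $\tau$ be smooth, compactly supported in $Q$, and equal to one near $[-2,2]\times[0,4]$. The map
\[
 k\mapsto\cL(\tau\cG k)=\tau k+(\cL\tau)\cG k-2(\partial_x\tau)\partial_x\cG k
\]
is bounded on $L^2(\R\times(0,\infty))$ by the energy inequality for the heat equation. It sends $C_c^\infty$, hence all of $L^2$, into $\cH$. Therefore
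\[
 (1-\Pi)g_u=(1-\Pi)\left[(1-\tau)g_u-(\cL\tau)\cG g_u+2(\partial_x\tau)\partial_x\cG g_u\right].
\]
For $u=(x',s)$ and $v=(x,y)$ we have $\cG g_u(v)=\frac12\int_{|s-y|}^{s+y}G_w(x'-x)\,\d w$. Both this and $g_u(v)$ are smooth in $(u,v)$ off the diagonal, and the bracket vanishes for $v$ near $[-2,2]\times[0,4]$. Hence the bracket is a smooth $L^2$-valued function of $u$ near $B(0,2)$, and (3) follows.
\end{proof}

Fix a smooth $\chi:T\to[0,1]$ that equals one on $B(0,1)$ and is supported in $B(0,2)$. Write $\bar Z=Z-Z(0)$, so that $\chi\bar Z$ is a test function. We measure the two parts of the noise by the seminorms
\[
 a=\sup_{u\ne v}\frac{|Y(u)-Y(v)|}{|u-v|^\alpha}+\sup_{\|k\|_{C^{N+1}}\le1}|W(\Pi k)|,
 \qquad b=\max_{1\le|\beta|\le2N+3}\ \sup_{B(0,2)}|\partial^\beta Z|.
\]
The supremum over $k$ is taken along a countable $L^2(Q)$-dense subset. It is finite because the Sobolev embedding $H^{N+1}(Q)\subset L^2(Q)$ is Hilbert--Schmidt.

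By a \emph{cube} of level $j\ge0$ we mean a closed dyadic subcube $I$ of $[0,1]^N$ of side $2^{-j}$. Let $z_I$ be its center and $\rho_I$ its diameter. We write $\cH_I,\cF_I,Y_I$ for the objects at $(z_I,\rho_I)$, and $\chi_I=\chi((\cdot-z_I)/\rho_I)$. Let $a_I,b_I$ be the seminorms $a,b$ of the noise rescaled from $(z_I,\rho_I)$ to $(0,1)$. Their joint law does not depend on $I$. If $I'\subseteq I$, then $\cH_{I'}\subseteq\cH_I$ and $B(z_{I'},2\rho_{I'})\subseteq B(z_I,2\rho_I)$.

Given a seminorm $\zeta$ and a closed subspace $\cV$, let $\zeta(\cV)$ be the value of $\zeta$ when $W$ is replaced by its projection onto $\cV$. Jensen's inequality shows that $\E\e^{c\zeta(\cV)}\le\E\e^{c\zeta}$ for $c>0$. We have $a_I(\cV)=0$ if $\cV\perp\cH_I$, and $b_I(\cV)=0$ if $\cV\subseteq\cH_I$. Let $\theta=2^{-\min(H-\alpha,1-H)}$. If $I'\subseteq I$ lies $l$ levels below $I$, then
\begin{equation}\label{contract}
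 a_I(\cV)\le\theta^la_{I'}(\cV)\ \text{ if }\cV\subseteq\cH_{I'},\qquad
 b_{I'}(\cV)\le\theta^lb_I(\cV)\ \text{ if }\cV\perp\cH_I.
\end{equation}
Indeed, the change of scale multiplies the H\"older seminorm by $2^{-l(H-\alpha)}$, the $C^{N+1}$-norm of $k$ by at most $2^{-l(N+1)/2}$, and each derivative of $Z$ by at most $2^{-l(1-H)}$.

\subsection{Boundary crossing estimates}

Define
\[
 A_t(r,R)=\left\{|\Delta_tX(h)|\le\varphi(|h|)\ \ \forall h\in\Gamma,\ r\le|h|\le R\right\},
\]
and let $p(r,R)=\P(A_t(r,R))$. This does not depend on $t\in\R^N$, and equals one if $r>R$. Also, let
\[
 U(E)=\P\{S_\varphi\cap E\ne\varnothing\},\qquad p_k=p(2^{-k}).
\]
By (G1), both $p(r/2,R)$ and $p(r,2R)$ are at least $q(1/L)\,p(r,R)$. We use this doubling property without further comment.

\begin{proposition}\label{pr:bc}
\begin{compactenum}[\rm (1)]
\item $p(r,\delta)p(\delta,R)\le p(r,R)\lesssim p(r,\delta)p(\delta,R)$ for $r\le\delta\le R$.
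\item $\P(A_s(r,1)\cap A_t(r,1))\lesssim p(r)^2/p(|s-t|)$ for $s,t\in[0,1]^N$ and $r\le1$.
\item $U(E)\lesssim p(\delta)$ whenever $E\subseteq\R^N\cap B(z,\delta)$ is compact and $z\in\R^N$.
\end{compactenum}
\end{proposition}

The proof rests on three lemmas. The first says that a summable change of the boundary costs only a constant factor.

\begin{lemma}\label{lem:stable}
Suppose that $\varphi_1(s),\varphi_2(s)\ge cs^H$ on $[r,R]$. Then the corresponding probabilities satisfy
\[
 \left|\log\frac{p_{\varphi_2}(r,R)}{p_{\varphi_1}(r,R)}\right|\le\frac{2|\log q(c/2)|}{c}\sum_{k\in\Z}\ \sup_{s\in[r,R]\cap(2^{k-1},2^k]}\frac{|\varphi_1(s)-\varphi_2(s)|}{s^H}.
\]
\end{lemma}

\begin{proof}
Let $f(x)$ be the probability for the boundary $\varphi_1(s)+xs^H\1_{(2^{k-1},2^k]}(s)$. By (G2), $f$ is log-concave. By (G1), $f(-c/2)\ge q(c/2)f(0)$. Hence $f(x)\le f(0)\,q(c/2)^{-2x/c}$ for all $x\ge0$. Raise the boundary in this way, one dyadic interval at a time, until it dominates $\varphi_2$. Then exchange the roles of $\varphi_1$ and $\varphi_2$.
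\end{proof}

\begin{lemma}\label{lem:in}
$\P(A_z(r,\rho)\mid\cF_{z,\rho})\lesssim p(r,\rho)$ a.s., for all $z\in\R^N$ and $r,\rho>0$.
\end{lemma}

\begin{proof}
Take $(z,\rho)=(0,1)$, and write the event as $\{X\in D\}$. The set $D$ is closed, symmetric, and convex, and involves only increments inside $B(0,1)$. So the event equals $\{Y+\chi\bar Z\in D\}$. By (G2), its conditional probability is at most $\P\{Y\in D\}$. By (G3) and Proposition \ref{pr:dec}(4), its probability is at least $\P\{Y\in D\}\,\E\exp(-Cb^2)$.
\end{proof}

For the large scales, let $\omega_\delta(r)=\delta^{\alpha/2}r^{H-\alpha/2}$ and
\[
 \Theta_{z,\delta}(X)=\sup\left\{\frac{|X(t+h)-X(z+h)|}{\omega_\delta(|h|)}:\ t\in\R^N,\ |t-z|\le\delta,\ h\in\Gamma,\ |h|\ge2\delta\right\}.
\]
By H\"older continuity and scaling, the supremum over $2^l\delta\le|h|\le2^{l+1}\delta$ has mean $O(2^{-l\alpha/2})$. Thus $\Theta_{z,\delta}(X)$ is a seminorm, and its law does not depend on $(z,\delta)$. If $\varphi_2-\varphi_1=\omega_\delta$ and $r\ge\delta$, then the sum in Lemma \ref{lem:stable} is bounded by a constant.

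\begin{lemma}\label{lem:out}
For $z\in\R^N$ and $\delta,R>0$ there is an event $O=O(z,\delta,R)$ with the following properties. It is determined by the increments of $X$ on $\{u:|u-z|\ge\delta\}$. It contains $A_t(2\delta,R)$ whenever $|t-z|\le\delta$. And for every seminorm $\zeta$,
\[
 \E[\1_O\e^\zeta]\lesssim p(\delta,R)\,(\E\e^{2\zeta})^{1/2}.
\]
\end{lemma}

\begin{proof}
If $R<2\delta$, take the sure event. Otherwise, fix $v\in\Gamma$ with $|v|=2\delta$, and let
\[
 O_n=\left\{|X(z+h)-X(z+v)|\le\varphi(|h|)+n\omega_\delta(|h|)\ \ \forall h\in\Gamma,\ 2\delta\le|h|\le R\right\}.
\]
Intersect $O_n$ with $\{|\Delta_zX(v)|\le\delta^H\}$, and apply (G1) and Lemma \ref{lem:stable}. This gives $\P(O_n)\lesssim\e^{Cn}p(\delta,R)$.

Put $\Xi=2L+2\Theta_{z,\delta}(X)$ and $O=\bigcup_{n\ge1}(O_n\cap\{\Xi\ge n-1\})$. On $A_t(2\delta,R)$ we have $|X(t+h)-X(t+v)|\le\varphi(|h|)+2L\omega_\delta(|h|)$, so $O_n$ occurs for $n=\lceil\Xi\rceil$. The first two properties follow. Finally, (G1) gives
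\[
 \E[\1_O\e^\zeta]\le\sum_{n\ge1}\P(O_n)\,\e^{-(C+1)(n-1)}\,\E\e^{\zeta+(C+1)\Xi},
\]
and we conclude by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:bc}]
The first inequality in (1) is (G1). For the second, note that $A_0(r,R)\subseteq A_0(r,\delta/4)\cap O(0,\delta,R)$, and that the last event belongs to $\cF_{0,\delta/4}$. Now apply Lemmas \ref{lem:in} and \ref{lem:out}. Part (3) is immediate from Lemma \ref{lem:out}.

For (2), let $d=|s-t|$ and $\rho=d/(8N)$. If $\rho\le r$, then $p(d)\lesssim p(r)$ and the trivial bound $p(r)$ suffices. Otherwise, the event lies in
\[
 A_s(r,\rho)\cap A_t(r,\rho)\cap O(s,2d,1).
\]
The last two events belong to $\cF_{s,\rho}$, and the last belongs also to $\cF_{t,\rho}$. Two applications of Lemma \ref{lem:in} bound the probability by a constant times $p(r,\rho)^2p(2d)$. Since $p(r,\rho)\le p(r)/p(\rho)$, this proves (2).
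\end{proof}

Part (1), scaling, and Fekete's lemma show that, locally uniformly in $c$,
\begin{equation}\label{power}
 p(r)\asymp r^{\lambda(c)}\quad\text{for $0<r\le1$, when $\varphi(r)=cr^H$.}
\end{equation}
For a general regular $\varphi$, it follows from part (1) and \eqref{power} that
\begin{equation}\label{decay}
 p_{k+m}\lesssim2^{-m\lambda(L)}p_k\qquad\forall k,m\ge0.
\end{equation}

\subsection{A correlation inequality}

The following is the key step.

\begin{proposition}\label{pr:corr}
For every $m\ge1$ there exists $C_m=C_m(X,\Gamma,L)$ with the following property. Let $J_1,J_2$ be disjoint cubes of level $k+m$ inside a cube $J$ of level $k$, and let $E_i\subseteq J_i$ be compact. Then
\[
 U(E_1)U(E_2)\le C_m\,p_k\,\P\{S_\varphi\cap E_1\ne\varnothing,\ S_\varphi\cap E_2\ne\varnothing\}.
\]
\end{proposition}

We will compare $U(E_i)$ with the probability that a single local field $Y_I$ has a slow point with room to spare at large distances. Two such fields are independent and can be glued together. To this end, let
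\[
 \eta=1/(8L),\qquad\kappa=-\log_2q(\eta),\qquad C_0=\E\e^{2a+2b},
\]
and fix $M\ge1$ so large that
\begin{equation}\label{M}
 2^NC_0\,\e^{-(1-\theta)M}\le2^{-\kappa-1}.
\end{equation}
A cube $I$ is \emph{good} if $a_I+b_I\le M$, and \emph{bad} otherwise.

Let $\mathscr C_I(E)$ be the set of continuous functions $f$ on $T$ such that $\|f\|_\infty\le16NM\rho_I^H$ and, for some $t\in E\cap I$,
\begin{equation}\label{clean}
 |\Delta_tf(h)|\le\chi_I(t+h)\,\varphi(|h|)+(1-\chi_I(t+h))\,2\eta\rho_I^H\qquad\forall h\in\Gamma,\ 0<|h|\le1.
\end{equation}
This set is closed and symmetric, though not convex in general. Define
\[
 \pi_I(E)=\P\{Y_I\in\mathscr C_I(E)\}.
\]
The proof of Proposition \ref{pr:corr} requires two lemmas.

\begin{lemma}\label{lem:surgery}
$\P(I\text{ is good},\ S_\varphi\cap E\cap I\ne\varnothing\mid\cF_I)\lesssim\pi_I(E)$ a.s.
\end{lemma}

\begin{proof}
Rescale so that $(z_I,\rho_I)=(0,1)$, and write $\mathscr C$ for the rescaled set $\mathscr C_I(E)$. Condition on $\cF_I$. This fixes $\bar Z$ and $b$, and we may assume that $b\le M$.

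On $\{a\le M\}$, the function $Y$ lies in a fixed compact set for the uniform norm. By (G4) and Proposition \ref{pr:dec}(5), there is a finite nonrandom family of smooth $\tilde k\in\cH$ such that each $\tilde Y=\cG\tilde k$ is a test function and, a.s.\ on $\{a\le M\}$, one of them satisfies $\|Y-\tilde Y\|_\infty\le\eta$. This family does not depend on $I$ or $E$.

Suppose that $a\le M$ and that $t\in E\cap I$ belongs to $S_\varphi$. Choose $\tilde Y$ as above. Since $|Y+\bar Z|\le8NM$ on $B(0,2)$, there exists $v\in\eta\Z\cap[-8NM,8NM]$ with $|Y(t)+\bar Z(t)-v|\le\eta$. In case (S) we use only $v=0$. Define
\[
 Y'=\chi\,(Y+\bar Z-v)+(1-\chi)(Y-\tilde Y).
\]
Because $\chi(t)=1$, we have $|Y'(t)|\le\eta$ and
\[
 Y'(u)-Y'(t)=\chi(u)[X(u)-X(t)]+(1-\chi(u))[Y(u)-\tilde Y(u)-Y'(t)].
\]
Therefore $Y'\in\mathscr C$.

Now $Y'=Y+\cG k$, where $k=k_f-\tilde k$ and $f=\chi(\bar Z+\tilde Y-v)$. Given $\cF_I$, there are boundedly many possibilities for $k$, and each has $\|k\|_{C^{N+1}}\lesssim1$. For each of them, $|W(k)|\lesssim1$ a.s.\ on $\{a\le M\}$. Hence (G3), applied to $W$ on $\cH$, gives
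\[
 \P(a\le M,\ Y+\cG k\in\mathscr C\mid\cF_I)\lesssim\P\{Y\in\mathscr C\}.
\]
Sum over the possibilities.
\end{proof}

\begin{lemma}\label{lem:loc}
Let $l\ge3$, and let $E$ be a compact subset of a cube $J$. Then there is a cube $I\subseteq J$, at least $l$ levels below $J$, such that
\[
 U(E)\le C(l)\,(\rho_I/\rho_J)^\kappa\,p(\rho_J)\,\pi_I(E),
\]
where $C(l)$ depends only on $(X,\Gamma,L,l)$.
\end{lemma}

\begin{proof}
Consider a chain $J\supseteq I_0\supseteq\cdots\supseteq I_n$, where $I_i$ lies $l+i$ levels below $J$. There are $2^{N(l+n)}$ such chains. Put $\cV_i=\cH_{I_{i-1}}\ominus\cH_{I_i}$, and
\[
 \zeta_0=b_{I_0},\qquad\zeta_i=a_{I_{i-1}}(\cV_i)+b_{I_i}(\cV_i)\quad(1\le i\le n).
\]
These variables are $\cF_{I_n}$-measurable and satisfy $\E\e^{\zeta_i}\le C_0$. The variable $\zeta_0$ is $\cF_{I_0}$-measurable, and $\cF_{I_0},\zeta_1,\ldots,\zeta_n,a_{I_n}$ are independent. Decompose $W$ along $\cH_{I_0}^\perp\oplus\cV_1\oplus\cdots\oplus\cV_n\oplus\cH_{I_n}$. The triangle inequality and \eqref{contract} show that
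\[
 (1-\theta)\sum_{i=0}^{n-1}(a_{I_i}+b_{I_i})\le a_{I_n}+\sum_{i=0}^n\zeta_i.
\]
If $I_0,\ldots,I_{n-1}$ are all bad, then the right-hand side is at least $(1-\theta)Mn$. This has probability at most $C_0^{n+2}\e^{-(1-\theta)Mn}$. By \eqref{M} and a union bound, a.s.\ there is no infinite chain of bad cubes.

Suppose that $t\in S_\varphi\cap E$. Then $O=O(z_J,\rho_J,1)$ occurs. Follow a chain of cubes that contain $t$ down to its first good cube $I_n$. Since $a_{I_n}\le M$, we have $\sum_i\zeta_i\ge(1-\theta)Mn-M$. Also, $O\in\cF_{I_0}$ because $l\ge3$. We condition on $\cF_{I_n}$ and apply Lemmas \ref{lem:surgery} and \ref{lem:out} to find that
\begin{align*}
 U(E)&\lesssim\sum_{n\ge0}\ \sum_{I_0\supseteq\cdots\supseteq I_n}\pi_{I_n}(E)\,\e^{-(1-\theta)Mn}\,\E\left[\1_O\e^{\zeta_0+\cdots+\zeta_n}\right]\\
 &\lesssim2^{Nl}p(\rho_J)\sum_{n\ge0}2^{-(\kappa+1)n}\max_{I_n}\pi_{I_n}(E).
\end{align*}
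The last sum is at most $2^{\kappa l+1}\sup_I(\rho_I/\rho_J)^\kappa\pi_I(E)$, where $I$ ranges over the cubes in the statement.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:corr}]
Let $\delta=2^{-k-m}$, $z=z_J$, and $\omega=\omega_{\rho_J}$. Fix a constant $b_0\ge1$ that exceeds the medians of $b$ and $\Theta_{0,1}(X)$. Then fix $K\ge2$ such that $(2b_0+1)K^{-\alpha/2}\le1/(2L)$.

Apply Lemma \ref{lem:loc} to $E_i\subseteq J_i$. We obtain cubes $I_i$, and abbreviate the index $I_i$ to $i$. We take the constant $l$ so large that
\begin{equation}\label{small}
 \rho_i\le\delta/10\qquad\text{and}\qquad(16NM+4Nb_0)\rho_i^H\le\eta(\delta/2)^H.
\end{equation}
Since $|z_1-z_2|\ge\delta$, the spaces $\cH_1$ and $\cH_2$ are orthogonal, and $Y_{3-i}$ vanishes on $B(z_i,\delta/2)$. Let $Z^*=X-Y_1-Y_2$. Then $Y_1$, $Y_2$, and the increments of $Z^*$ are independent, and the latter determine $b_1$ and $b_2$. Let $\Omega_0$ be the event that, for $i=1,2$:
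\begin{compactenum}[\rm (i)]
\item $b_i\le b_0$, $\ \Theta_{z,\rho_J}(Z^*)\le b_0$, and $|Z^*(z_i)-Z^*(z)|\le b_0\rho_J^H$;
\item $|Z^*(u)-Z^*(z_i)|\le\eta|u-z_i|^H$ whenever $\rho_i\le|u-z_i|\le2K\rho_J$;
\item $|\Delta_zZ^*(h)|\le\varphi(|h|)-(2b_0+1)\omega(|h|)$ whenever $h\in\Gamma$ and $K\rho_J\le|h|\le1$.
\end{compactenum}
These conditions are symmetric and convex. Apart from $b_i\le b_0$, which has probability at least $\frac12$, each is at least as likely as the same condition on $X$, by (G2). By (G1), condition (i) has probability $\gtrsim1$, and condition (ii) for a given $i$ has probability $\gtrsim(\rho_i/\rho_J)^\kappa$. By Lemma \ref{lem:stable} and the choice of $K$, condition (iii) has probability $\gtrsim p_k$. One more use of (G1) gives
\[
 \P(\Omega_0)\gtrsim p_k\,(\rho_1/\rho_J)^\kappa(\rho_2/\rho_J)^\kappa.
\]

Let $f_i=Y_i+\chi_i\,(Z^*-Z^*(z_i))$, and let $\Omega_1$ be the event that $\Omega_0$ occurs and $f_i\in\mathscr C_i(E_i)$ for both $i$. Condition on the increments of $Z^*$. On $\Omega_0$, each $f_i$ is a shift of $Y_i$ of bounded Cameron--Martin norm, by Proposition \ref{pr:dec}(4). Since $\mathscr C_i(E_i)$ is symmetric, (G3) and then Lemma \ref{lem:loc} show that
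\[
 \P(\Omega_1)\gtrsim\P(\Omega_0)\,\pi_1(E_1)\,\pi_2(E_2)\gtrsim2^{-2m\kappa}\,U(E_1)U(E_2)/p_k.
\]

It remains to prove that, on $\Omega_1$, any point $t_i\in E_i\cap I_i$ that satisfies \eqref{clean} for $f_i$ belongs to $S_\varphi$. Let $h\in\Gamma$ with $0<|h|\le1$, and put $u=t_i+h$. Since $\chi_iY_{3-i}=0$ and $\chi_i(t_i)=1$,
\[
 \Delta_{t_i}X(h)=\Delta_{t_i}f_i(h)+(1-\chi_i(u))\left[Z^*(u)-Z^*(z_i)+Y_{3-i}(u)\right].
\]
By \eqref{clean}, it suffices to show that
\begin{equation}\label{room}
 2\eta\rho_i^H+|Z^*(u)-Z^*(z_i)|+|Y_{3-i}(u)|\le\varphi(|h|)\qquad\text{when }|u-z_i|\ge\rho_i.
\end{equation}
By (i), \eqref{small}, and the bound on $\|f_{3-i}\|_\infty$, we have $\|Y_{3-i}\|_\infty\le\eta(\delta/2)^H$. In particular, $|Y_{3-i}(u)|\le\eta|u-z_i|^H$. Also, $|u-z_i|\le2|h|$ because $|t_i-z_i|\le\rho_i/2$.

If $|h|\le K\rho_J$, then (ii) bounds the left-hand side of \eqref{room} by $4\eta|u-z_i|^H\le|h|^H/L$. If $|h|>K\rho_J$, then its first and third terms add up to at most $\omega(|h|)$, and (i) bounds the second by $|\Delta_zZ^*(h)|+2b_0\omega(|h|)$. In that case \eqref{room} follows from (iii).
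\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

We begin with the lower bound in (1). Let $\mu$ be a probability measure on $E$. The variable $p(r)^{-1}\int\1_{A_t(r,1)}\,\mu(\d t)$ has mean one. By Proposition \ref{pr:bc}(2), its second moment is at most a constant times the energy of $\mu$. Hence $\P(\bigcup_{t\in E}A_t(r,1))\gtrsim\Cp_\varphi(E)$. Let $r\downarrow0$ and use compactness.

For the upper bound, we suppose that $U(E)>0$ and construct a measure of small energy on $E$. Write $U_I=U(E\cap I)$, and discard the cubes with $U_I=0$. Give $[0,1]^N$ the mass $\nu([0,1]^N)=U(E)$. Recursively, divide the mass $\nu(I)$ among the children $J$ of $I$ in proportion to $U_J$. Let $w(I)=\nu(I)/U_I$. Since $U_I\le\sum_JU_J\le2^NU_I$, every child $J$ of $I$ satisfies
\begin{equation}\label{w}
 2^{-N}w(I)\le w(J)\le w(I).
\end{equation}
With sums over the cubes of level $k$, define
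\[
 D_k=\sum_I\nu(I)w(I),\qquad e_k=\frac{1}{p_k}\sum_I\nu(I)^2.
\]
By \eqref{w}, $D_k$ is nonincreasing, and $D_0=U(E)$. Proposition \ref{pr:bc}(3) gives $e_k\lesssim D_k$. Use \eqref{decay} to fix $m$ such that $p_{k+m}\le p_k/(8\cdot9^N)$ for all $k$. We claim that
\begin{equation}\label{rec}
 e_k\le\tfrac12e_{k+m}+C(D_k-D_{k+m})\qquad\forall k\ge0.
\end{equation}

Fix $I$ of level $k$. Let $J$ range over its subcubes of level $k+m$, and let $J_1$ be one of largest mass. If the cubes $J$ that meet $J_1$ carry at least half of $\nu(I)$, then $\nu(J_1)\ge\nu(I)/(2\cdot3^N)$, and so
\[
 \nu(I)^2/p_k\le\tfrac12\,\nu(J_1)^2/p_{k+m}.
\]
Otherwise there is a $J_2$, disjoint from $J_1$, with $\nu(J_1)\ge\nu(J_2)\ge2^{-Nm-1}\nu(I)$. Let $\mathcal N$ be the number of $J$ for which $S_\varphi$ meets $E\cap J$. Proposition \ref{pr:corr} shows that
\[
 \sum_JU_J-U_I=\E(\mathcal N-1)^+\ge\P\{\mathcal N\ge2\}\gtrsim\frac{U_{J_1}U_{J_2}}{p_k}.
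\]
By \eqref{w}, the terms in the next sums are nonnegative and $w(I)U_{J_i}\ge\nu(J_i)$. Therefore
\begin{align*}
 \sum_J\nu(J)[w(I)-w(J)]&=\sum_Jw(I)w(J)\left[U_J-\frac{\nu(J)}{w(I)}\right]\\
 &\ge2^{-Nm}w(I)^2\Big(\sum_JU_J-U_I\Big)\gtrsim\frac{\nu(I)^2}{p_k}.
\end{align*}
Sum the two alternatives over $I$ to obtain \eqref{rec}.

Now add \eqref{rec} over $k\le n$, absorb the $e$-terms into the left-hand side using $\sup_ke_k\lesssim U(E)$, and let $n\to\infty$. This yields $\sum_ke_k\lesssim U(E)$.

The masses $\nu$ define a measure on infinite chains of cubes. Let $\mu$ be its image under the map that sends a chain to its common point. Every retained cube meets $E$, so $\mu$ is carried by $E$. Its total mass is $U(E)$. A cube of level $k$ is within distance $2^{-k}$ of at most $5^N$ cubes of that level, whence $(\mu\otimes\mu)\{|s-t|\le2^{-k}\}\le5^Np_ke_k$. Consequently,
\[
 \iint\frac{\mu(\d s)\,\mu(\d t)}{p(|s-t|)}\le e_0+\sum_{k\ge0}\frac{5^Np_ke_k}{p_{k+1}}\lesssim U(E).
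\]
Normalize $\mu$ to see that $\Cp_\varphi(E)\gtrsim U(E)$. This proves (1).

Part (2) is a special case of (3), which we prove next. Fix $0<\gamma'<\min(\gamma,1-H)$, and let
\[
 \varphi_x(r)=\varphi(r)+x\,r^H(r\wedge1)^{\gamma'}\qquad\text{for }x\ge x_0=-1/(2L).
\]
These boundaries are regular. By Lemma \ref{lem:stable}, their capacities are positive or zero together. A $\varphi$-slow point of $\tilde X$ in $E$ belongs to $S_{\varphi_n}$ for some integer $n$, because $X$ is locally bounded. So (1) settles the case $\Cp_\varphi(E)=0$.

Suppose that $\Cp_\varphi(E)>0$. Consider the event that, for some $t\in E$ and $n\ge1$,
\[
 |\Delta_tX(h)|\le\varphi_{x_0}(|h|)+n|h|\qquad\forall h\in\Gamma,\ 0<|h|\le1/n.
\]
By (1), it has positive probability. For each $\epsilon>0$, the noise in $\{y>\epsilon\}$ contributes to $X$ a function that is Lipschitz near $E$. Hence the event depends only on the noise in $\{y\le\epsilon\}$, and it has probability one by Kolmogorov's zero-one law. By the choice of $\gamma'$, such a $t$ is $\varphi$-slow for $\tilde X$.\qed

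\subsection{Proof of Corollary \ref{cor:main}}

By stationarity it suffices to work in $[0,1]^N$. The Cauchy--Schwarz inequality shows that every probability measure $\mu$ on this cube satisfies $(\mu\otimes\mu)\{|s-t|<r\}\gtrsim r^N$ for $r\le1$. Since $1/p$ is nonincreasing, the energy of $\mu$ is at least a constant times that of Lebesgue measure. This proves (1) for regular $\varphi$.

If $\varphi(r)/r^H$ is monotone and has a limit in $(0,\infty)$ at zero, then $\varphi$ is regular on $(0,1]$, which is all that matters. If the limit is $\infty$, compare with $\min(\varphi(r),2c_*r^H)$; if it is $0$, compare with $\max(\varphi(r),c_*r^H/2)$. By \eqref{power} and Lemma \ref{lem:stable}, the integral converges and slow points exist in the first case, and neither holds in the second.

Part (2) follows from Theorem \ref{th:main}, \eqref{power}, and part (1). By Frostman's theorem \cite{Mattila}, the Riesz capacity of $E$ of order $\lambda(c)$ is positive if $\lambda(c)<\dimh E$ and zero if $\lambda(c)>\dimh E$. Part (3) follows.\qed

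\section{Proof of Theorem \ref{th:window}}\label{sec:window}

In view of Corollary \ref{cor:main}(1), it suffices to prove the following. In this section, constants may depend also on $c$ and $\varepsilon$, but never on $n$.

\begin{proposition}\label{pr:window}
The function $\lambda$ is differentiable at every $c>0$. If $\varphi(r)=r^H[c+\varepsilon(\log(1/r))]$ is regular and $\varepsilon$ is as in Theorem \ref{th:window}, then
\[
 p(r)\asymp r^{\lambda(c)}\exp\left(|\lambda'(c)|\int_0^{\log(1/r)}\varepsilon(v)\,\d v\right)\qquad\forall r\in(0,1].
\]
\end{proposition}

Let $|f|_l=\sup\{|f(h)|/|h|^H:\ h\in\Gamma,\ 2^{-l}<|h|\le2^{1-l}\}$, and define
\[
 F_n(x)=\log\P\left\{|X|_l\le c(1+x_l)\ \ \forall l=1,\ldots,n\right\}\qquad\forall x\in(-1,\infty)^n.
\]
This function is concave by (G2). We set $x_l=0$ for $l=0$ and for $l>n$. The next lemma shows that $F_n$ is nearly affine in the directions that concern us.

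\begin{lemma}\label{lem:affine}
There exist $\gamma\in(0,1)$ and $C$ such that $F_n(x)+F_n(-x)\ge2F_n(0)-C$ whenever
\begin{equation}\label{class}\textstyle
 \sum_{j\ge l}|x_{j+1}-x_j|\le\frac12\,l^{-\gamma}\qquad\forall l\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Let $X_0$ be $Z_{0,1/2}$, and for $k\ge1$ let $X_k$ be $Y_{0,2^{-k}}-Y_{0,2^{-k-1}}$, each with its value at the origin subtracted. These fields are independent, and $X=\sum_{k\ge0}X_k$. Each $X_k$ is smooth on $B(0,2^{-k})$, and for $k\ge1$ it is constant off $B(0,2^{2-k})$. By scaling,
\[
 \E|X_k|_l\lesssim\min\left(2^{-H(k-l)},\,2^{-(1-H)(l-k)}\right).
\]

For $k\ge1$, take a net in $B(0,2^{2-k})$ of mesh $2^{-k}k^{-1/(2N+2)}$ with $O(\sqrt k)$ points. Let $\xi_k$ be a standard normal vector whose coordinates span the same space as the values of $X_k$ on the net. Its dimension is $d_k\lesssim\sqrt k$. Put $X_k'=\E[X_k\mid\xi_k]$ and $X_k''=X_k-X_k'$.

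By Jensen's inequality, each norm of $X_k''$ has mean at most that of the same norm of $X_k$. Since $X_k''$ vanishes on the net, H\"older continuity gives $\E\|X_k''\|_\infty\lesssim2^{-kH}k^{-\alpha/(2N+2)}$. Combine this bound with the previous display, by taking a geometric mean with weights $(1-H)/2$ and $(1+H)/2$. We find that
\[
 \E|X_k|_l\lesssim\vartheta^{|k-l|},\qquad\E|X_k''|_l\lesssim k^{-\beta}\vartheta^{|k-l|},
\]
for some $\vartheta<1$ and for $\beta=\alpha(1-H)/(4N+4)$. Set $\gamma=1-\beta/2$, and note that $\gamma>\frac34$.

Let $X^\pm=X+\sum_{k\ge1}(\e^{\pm x_k}-1)X_k'$. This is the field obtained from $X$ by replacing each $\xi_k$ with $\e^{\pm x_k}\xi_k$. We have
\[
 X^\pm-\e^{\pm x_l}X=\sum_{k\ge0}(\e^{\pm x_k}-\e^{\pm x_l})X_k-\sum_{k\ge1}(\e^{\pm x_k}-1)X_k''.
\]
Let $\zeta_l=\sum_\pm|X^\pm-\e^{\pm x_l}X|_l$. By \eqref{class} we have $|x_k|\le\frac12k^{-\gamma}$, and
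\[
 \sum_{l\ge1}l^{\beta/4}\,\E\zeta_l\lesssim\sum_{j\ge0}(1+j)^{\beta/4}|x_{j+1}-x_j|+\sum_{k\ge1}k^{-1-\beta/4}\lesssim1.
\]
Gaussian concentration gives $\P\{\zeta_l>s\E\zeta_l\}\le2\e^{-s^2/C}$. Hence, for a large constant $C'$ and $\delta_l=C'l^{\beta/4}\E\zeta_l$, the inequalities $\zeta_l\le\delta_l$ all hold with probability at least $\frac12$. By (G1), the symmetric convex event
\[
 A=\{|X|_l\le c\text{ and }\zeta_l\le\delta_l\ \ \forall l=1,\ldots,n\}
\]
has probability at least $\frac12\e^{F_n(0)}$.

On $A$ we have $|X^\pm|_l\le c\,\e^{\pm x_l}+\delta_l$. These bounds differ from $c(1\pm x_l)$ by a sequence with bounded sum. Lemma \ref{lem:stable} and a change of variables in $(\xi_1,\ldots,\xi_n)$ therefore give
\[
 \e^{F_n(\pm x)}\gtrsim\E[\1_AJ_\pm],\quad\text{where}\quad
 \log J_\pm=\sum_{k=1}^n\left(\pm d_kx_k-\tfrac12(\e^{\pm2x_k}-1)|\xi_k|^2\right).
\]
By (G1), $\E[|\xi_k|^2\mid A]\le d_k$. Jensen's inequality now shows that
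\[
 F_n(x)+F_n(-x)\ge2\log\P(A)-\sum_{k=1}^n(\cosh2x_k-1)\,d_k-C.
\]
The last sum is at most a constant times $\sum_kk^{1/2-2\gamma}<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:window}]
Let $\ell\in\R^n$ be a supergradient of $F_n$ at $0$, so that $F_n(\pm x)\le F_n(0)\pm\ell\cdot x$. Lemma \ref{lem:affine} implies that
\begin{equation}\label{affine}
 F_n(x)=F_n(0)+\ell\cdot x+O(1)\qquad\text{under \eqref{class}.}
\end{equation}
Fix $j\le n$, and take $x_l=y\1_{\{1\le l\le j\}}$ with $y=\pm\frac12j^{-\gamma}$. Write $s_j=\ell_1+\cdots+\ell_j$. Proposition \ref{pr:bc}(1), \eqref{power}, and \eqref{affine} yield
\[
 ys_j=-j\log2\,[\lambda(c+cy)-\lambda(c)]+O(1).
\]
Let $\lambda'$ be any subgradient of $\lambda$ at $c$. The bracket is at least $cy\lambda'$. Using both signs of $y$, we conclude that
\begin{equation}\label{sj}
 |s_j+c\lambda'j\log2|\lesssim j^\gamma.
\end{equation}
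Take $j=n\to\infty$ to see that the subgradient is unique. So $\lambda$ is differentiable at $c$, and $\lambda'(c)<0$ because $\lambda$ is convex and strictly decreasing.

Finally, take $x_l=c^{-1}\varepsilon((l\vee l_0)\log2)$ for $1\le l\le n$. Then $\sum_{j\ge l}|x_{j+1}-x_j|\lesssim1/(l\vee l_0)$, so \eqref{class} holds once $l_0$ is a large enough constant. Lemma \ref{lem:stable} gives $\log p_n=F_n(x)+O(1)$. Summation by parts and \eqref{sj} give
\[
 \ell\cdot x=\sum_{j=1}^ns_j(x_j-x_{j+1})=c|\lambda'(c)|\log2\sum_{j=1}^nx_j+O(1)=|\lambda'(c)|\int_0^{n\log2}\varepsilon(v)\,\d v+O(1).
\]
Since $F_n(0)=-n\lambda(c)\log2+O(1)$, the proposition follows from \eqref{affine}.
\end{proof}

Corollary \ref{cor:main} covers every boundary for which $\varphi(r)/r^H$ is monotone, but we have evaluated $p$ only under the hypothesis of Proposition \ref{pr:window}.

\begin{OP}
Is $p(r)\asymp\exp(-\int_r^1\lambda(\varphi(s)s^{-H})\,\d s/s)$ whenever $\varphi$ is regular and $\varphi(r)/r^H$ is monotone?
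\end{OP}

\section{Examples}\label{sec:ex}

We now apply the preceding results to three families of processes.

\subsection{Brownian motion}

Take case (F) with $N=1$, $H=\frac12$, and $\Gamma=[0,\infty)$. Then $\lambda(c)$ is the least Dirichlet eigenvalue of $-\frac12f''+\frac12xf'$ on $(-c,c)$; see \cite{Breiman}. If $f$ is the corresponding eigenfunction, then Hadamard's variational formula reads
\[
 \lambda'(c)=-\frac{f'(c)^2\,\e^{-c^2/2}}{\int_{-c}^cf(x)^2\,\e^{-x^2/2}\,\d x}.
\]
For $c=1$ we have $f(x)=1-x^2$ and $\lambda(1)=1$, so $c_*=1$. Integration by parts shows that the denominator equals $4(\int_0^1\e^{-x^2/2}\,\d x-\e^{-1/2})$. Hence
\[
 \frac{1}{|\lambda'(1)|}=\sqrt\e\int_0^1\e^{-x^2/2}\,\d x-1.
\]
Theorem \ref{th:window}, with $\varepsilon(s)=a/s$ for large $s$, now proves \eqref{BM}.

\subsection{Linear SPDEs}

Consider the fractional stochastic heat equations of \cite[\S3.2]{KL1}, under the hypotheses of Theorem 3.7 of that paper; in particular, the noise is white in time. By \cite[Lemmas 3.9 and 3.10]{KL1}, the solution at a fixed site is $K_0$ times an fBm plus a process that is smooth on $(0,\infty)$, where $K_0$ is an explicit constant. Theorem \ref{th:main}(3) applies with $\gamma=1-H$. After division by $K_0$, the slow times of the solution in $(0,\infty)$ therefore obey the same capacity criterion and the same integral tests as those of the fBm.

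\subsection{Nonlinear SPDEs}

Let $u$ solve
\[
 \partial_su=\partial_x^2u+\sigma(u)\dot W\quad\text{on }(0,\infty)\times\R,\qquad u(0,\cdot)=1,
\]
where $\sigma$ is Lipschitz and $\sigma(1)\neq0$. Following \cite{KL2}, define
\[
 \mathfrak S(c)=\left\{x\in\R:\ \limsup_{s\to0^+}s^{-1/4}|u(s,x)-1|\le|\sigma(1)|\,c\right\}.
\]
Let $\lambda$ and $c_*$ be those of case (S). Because $s=r^2$, the exponent in \cite{KL2} is $\lambda/2$, and the critical constant there is $c_*$.

\begin{theorem}\label{th:SPDE}
Theorem \ref{th:main}(2), Corollary \ref{cor:main}, and Theorem \ref{th:window} hold for the slow points of $\tilde X(x,r)=[u(r^2,x)-1]/\sigma(1)$, with $p$ as in case {\rm (S)}. In particular:
\begin{compactenum}[\rm (1)]
\item A compact set $E\subset\R$ meets $\mathfrak S(c)$ with probability one if $\lambda(c)<\dimh E$, and with probability zero if $\lambda(c)>\dimh E$;
\item $\mathfrak S(c_*)\ne\varnothing$ a.s.; and
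\item Almost surely, no $x\in\R$ satisfies $|u(s,x)-1|\le|\sigma(1)|\,c_*s^{1/4}$ for all sufficiently small $s>0$.
\end{compactenum}
\end{theorem}

Part (1) is Conjecture 1.5 of \cite{KL2}. Conjecture 1.3 of that paper asserts that $\mathfrak S(c_*)$ is empty, by analogy with \cite{BB}. Part (2) disproves it, and part (3) is the exact analogue of the theorem in \cite{BB}.

\begin{proof}
Let $\mathscr E=u-1-\sigma(1)V$. We recall from \cite{CBMS} that $u$ and $V$ are locally $\frac15$-H\"older on $[0,\infty)\times\R$, and that $\|u(s,x)-1\|_{L^k(\P)}\le C_ks^{1/4}$ for all $k\ge2$, $s\le1$, and $x\in\R$. As in \cite[\S2]{KL2}, the Burkholder--Davis--Gundy inequality gives
\[
 \|\mathscr E(s,x)\|_{L^k(\P)}^2\le C_k\int_0^s\frac{\sqrt y}{\sqrt{s-y}}\,\d y\le C_k's.
\]
Place a grid of mesh $2^{-5n}$ in $[2^{-n-1},2^{-n}]\times[0,1]$. Chebyshev's inequality with $k>80$ and the Borel--Cantelli lemma show that a.s.\ $|\mathscr E|\le2^{-3n/8}$ on this grid for all large $n$. By H\"older continuity, $\sup_{x\in[0,1]}|\mathscr E(s,x)|=O(s^{3/8})$ a.s.

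Thus Theorem \ref{th:main}(3) applies with $\gamma=\frac14$, and the first assertion follows. Parts (1) and (3) are now parts (3) and (2) of Corollary \ref{cor:main}, respectively. For part (2), apply Theorem \ref{th:window} with $\varepsilon(v)=2/(|\lambda'(c_*)|(1+|v|))$.
\end{proof}

\end{document}
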